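\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\Groots}{\mathfrak g/\mathfrak t}
\newcommand{\Proots}{\mathfrak p/\mathfrak t}
\newcommand{\mufac}{\boldsymbol\mu!}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\ts}{Ts}
\DeclareMathOperator{\Seg}{S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alg}{Alg}
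\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ASym}{ASym}
\DeclareMathOperator{\dis}{disc}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\RES}{\mathbf{RES}}
\DeclareMathOperator{\SRES}{\mathbf{SRES}}

\begin{document}

\title{Thom series from a single fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localization formula of Feh\'er and Rim\'anyi encodes the Thom series of a contact singularity by a list of Euler classes, one for each monomial ideal of a given codimension. We show that one class is enough: all the others, and all coefficients of the Thom series, are explicit residues of it. We prove their conjecture relating this class to generating functions, and its converse. Then we extend the formula from the fundamental class to the whole motivic Chern class of any contact invariant constructible set of jets, in arbitrary source and target dimensions. Closed formulas follow for $A_2$, $A_3$ and all second order Thom-Boardman singularities.
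\end{abstract}

\maketitle

\section{Introduction}

Take a generic holomorphic map from an $n$-manifold to a $p$-manifold, and consider the points where the maximal ideal of its local algebra is isomorphic to a given nilpotent algebra $Q$. The class of the closure of this locus is a universal polynomial in Chern classes, the Thom polynomial $\Tp_Q(n,p)$. As $n$ and $p$ vary, these polynomials are specializations of one formal series, the Thom series $\ts_Q$.

The main theorem of Feh\'er and Rim\'anyi \cite[Thm.~6.1]{FR} writes $\Tp_Q(n,p)$ as a sum over the monomial ideals $I$ of codimension $\mu=\dim Q$. Every term contains an unknown rational function, the virtual Euler class $e(Q,I)$. The sum is in Chern roots, and turning it into a closed formula for $\ts_Q$ is left as a separate problem in \cite[\S 7.3]{FR}.

We strengthen this theorem in two ways. First, we show that all the information sits at one fixed point, the square $\M_\mu^2$ of the maximal ideal in $\mu$ variables. The One-point Formula, Theorem \ref{main}, expresses every Thom polynomial of $Q$, every coefficient of $\ts_Q$ and every $e(Q,I)$ through $e(Q,\M_\mu^2)$, by residue operations that do not depend on $Q$. Nothing less will do, because $\ts_Q$ in turn determines $e(Q,\M_\mu^2)$. We also obtain Conjecture 11.2 of \cite{FR} and its converse (Theorem \ref{conj}).

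Second, the Thom polynomial is only the lowest degree term of a finer invariant of the singularity locus, its motivic Chern class. This class specializes to the Segre-Schwartz-MacPherson (SSM) class. In Theorem \ref{motivic} we extend the One-point Formula to the motivic Chern class, in all degrees. The input is a finite set of local contributions lying over $\M_\mu^2$, independent of $n$ and $p$. The theorem covers every contact invariant constructible set of jets, and it does not assume $n\le p$. Thus it applies to orbit closures, to Thom-Boardman classes and to isolated complete intersection singularities. We calculate the input for $A_2$, $A_3$ and all $\Sigma^{i,j}$.

Iterated residues entered the subject in the work of B\'erczi and Szenes \cite{BS}. Our geometric tool is the non-associative Hilbert scheme of Kazarian \cite{K}, the earlier work closest to ours. The residue operation of Section \ref{sec:res} is a relative of the Jeffrey-Kirwan residue \cite{JK} and of the evaluation of shuffle algebra elements at partitions, see e.g.\ \cite{N}. The inclusion-exclusion over subspaces in Section \ref{sec:mot} goes back, for degeneracy loci, to Parusi\'nski and Pragacz \cite{PP}. A similar inversion is used for random rings by Sawin and Wood \cite{SW}.

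\subsection{The plan of the paper}
Section \ref{sec:prelim} fixes the notation and Section \ref{sec:known} recalls what is known. In Section \ref{sec:res} we prove a residue identity, and in Section \ref{sec:alg} we study the space of multiplications. These are combined into the One-point Formula in Section \ref{sec:main}. Section \ref{sec:mot} treats motivic classes, and Section \ref{sec:calc} contains the closed formulas. We work over $\C$, and cohomology has rational coefficients.

\section{Contact classes and their characteristic classes}\label{sec:prelim}

\subsection{Jets and algebras}
Fix $k\ge1$. Let $A=\C^n$, $B=\C^p$, and $\ell=p-n\in\Z$. Let $\M_n$ be the maximal ideal of $\C[[x_1,\dots,x_n]]$ and put $J=\M_n/\M_n^{k+1}$. Thus $J=A^*\oplus J^2$, and the $k$-jets of germs $(A,0)\to(B,0)$ form the vector space $J\otimes B$. The components of a jet $g$ generate an ideal $I_g\subset J$, and we set $Q_g=J/I_g$.

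By a {\em nilpotent algebra} we mean a finite dimensional, commutative, associative algebra $Q$ with $Q^{k+1}=0$. By Mather's theorem (see \cite[\S2]{FR}) the set
\[\eta_Q(n,p)=\{g\in J\otimes B: Q_g\cong Q\}\]
is a contact class or is empty. If $Q^k=0$, it consists of the jets of the finite germs with algebra $Q$. A $k$-determined germ with $p<n$ is described by the algebra of its $k$-jet.

The maximal torus $T$ of $\GL(A)\times\GL(B)$ acts on everything. The Chern roots of $A$ and $B$ are $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_p$. The quotient Chern classes $c_i$ are defined by
\[C(z)=\frac{\prod_j(z+\beta_j)}{\prod_j(z+\alpha_j)}=\sum_{i\ge0}c_iz^{\ell-i}.\]
We identify a representation or a bundle $E$ with the multiset of its Chern roots. We write $e(E)=\prod_{w\in E}w$, and $f(E)=\prod_{w\in E}f(w)$, $f(u-E)=\prod_{w\in E}f(u-w)$ for a series $f$ in one variable. The last notation extends multiplicatively to virtual bundles.

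\subsection{Motivic Segre classes}
Let $y$ be a variable of degree $0$, let $q=-y$, and put
\[\tau(x)=\frac{x(1+y)}{1-\exp(-x(1+y))}-xy\in\Q[y][[x]],\qquad h(x)=\frac{x}{\tau(x)}=x+\cdots.\]
For a morphism $X\to M$ to a smooth variety, Brasselet, Sch\"urmann and Yokura \cite{BSY} define the Hirzebruch class $T_{y*}[X\to M]$. We use its Segre version $\Seg(X\to M)=T_{y*}[X\to M]/\tau(TM)$, written $\Seg(X)$ if $M$ is clear. By \cite{BSY} it has the following properties.
\begin{itemize}
\item[(S1)] It is additive in $X$, so it is defined for constructible sets. It does not change if $X$ is replaced by a variety mapping bijectively to $X$. It is multiplied by the Gaussian binomial coefficient $\binom{\delta}{r}_q$ if $X$ is replaced by the Grassmann bundle of rank $r$ quotients of a rank $\delta$ bundle on $X$.
\item[(S2)] It commutes with pullback along smooth maps $M'\to M$, and $\Seg(M\to M)=1$.
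\item[(S3)] The product $\tau(TM)\Seg(X\to M)$ commutes with proper pushforward.
\item[(S4)] If $X\subset M$ is irreducible and locally closed, then $\Seg(X)=[\overline X]+$ terms of higher degree.
\end{itemize}
Equivariant classes are defined by applying this to algebraic approximations of the Borel construction, cf.\ \cite{O,W}. They live in completed equivariant cohomology and have the same properties. Our groups will be products of parabolic subgroups of general linear groups. Using (S2) twice we get the following, also in the presence of a further commuting group action.
\begin{itemize}
\item[(S5)] Let $\U\to M$ be a principal $P$-bundle, $f:\U\to M_0$ a smooth $P$-equivariant map, and $X\subset M_0$ invariant. Then $\Seg(f^{-1}(X)/P)$ is the image of $\Seg(X)$ under $H_P^*(M_0)\to H^*_P(\U)=H^*(M)$.
\end{itemize}
If $M$ is a representation, then $\Seg(X)$ is equivalent, via the Chern character, to the equivariant motivic Chern class of $X$. For $y=-1$ we have $h(x)=x/(1+x)$, and $\Seg(X)$ is the SSM class.

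The {\em local contribution} of $X$ at an isolated torus fixed point $x\in M$ is
\[\eps_x(X)=\Seg(X)|_x\,/\,h(T_xM).\]
Its homogeneous components are rational functions. Let $\pi:M\to M'$ be a proper equivariant map of smooth varieties with isolated fixed points. Then (S3) and the localization theorem give
\begin{equation}\label{push}
\eps_{x'}(X\to M')=\sum_{\pi(x)=x'}\eps_x(X\to M),
\end{equation}
where $x$ and $x'$ are fixed points.

\subsection{Iterated residues}
For a rational function $f(z_1,\dots,z_\mu)$ let $\RES f$ be the coefficient of $(z_1\cdots z_\mu)^{-1}$ in its expansion in the domain $|z_1|\ll\dots\ll|z_\mu|$. Any other variables and constants are regarded as much smaller than $z_1$. Residues of series are taken in each homogeneous component separately.

Let $\pi:\gr^r(E)\to M$ be the bundle of rank $r$ quotients of $E$, and let $u_1,\dots,u_r$ be the Chern roots of the universal quotient. For symmetric $f$ we have
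\begin{equation}\label{gysin}
\pi_*f(u)=\frac1{r!}\RES\ f(u)\frac{\prod_{i\ne j}(u_i-u_j)}{\prod_i\prod_{w\in E}(u_i-w)}.
\end{equation}
Indeed, summing the finite residues gives the usual fixed point formula. If $f$ is multiplied by $\tau$ of the relative tangent bundle, then every linear factor $x$ on the right is replaced by $h(x)$.

\section{Known results}\label{sec:known}

Let $Q$ be a nilpotent algebra of dimension $\mu$, and let $Y_Q\subset\gr^\mu(J)$ be the closure of the set of ideals with quotient isomorphic to $Q$. For a monomial ideal $I$ of codimension $\mu$ put
\[\frac1{e(Q,I)}=\frac{[Y_Q]|_I}{e(T_I\gr^\mu(J))},\qquad W_I=\Big\{-\sum_j a_j\alpha_j:\ x^a\in J\setminus I\Big\}.\]
For a symmetric polynomial $\varphi$ in the Chern roots $z_1,\dots,z_\mu$ of the universal quotient, localization gives
\begin{equation}\label{FR}
\int_{Y_Q}\varphi(z)=\sum_I\frac{\varphi(W_I)}{e(Q,I)}.
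\end{equation}
The Localization Formula \cite[Thm.~6.1]{FR} says that for $\varphi=\prod_{i,j}(z_i+\beta_j)$ this is the class of $\overline{\eta_Q(n,p)}$, whenever that set is not empty. We denote this integral by $\Tp_Q(n,p)$ for all $n,p$. By \cite[\S7.3]{FR} there is a unique homogeneous series $\ts_Q$ in the monomials $d^K=d_{K_1}\cdots d_{K_\mu}$, $K\in\Z^\mu$, which gives the Thom polynomials under $d_i\mapsto c_{\ell+1+i}$. Here $\deg d^K=|K|=\sum K_i$.

Rational generating functions for $\ts_Q$ were constructed in \cite{BS} for the algebras $A_d=\M_1/(x^{d+1})$, and in \cite{K} for all $Q$. Their input is the class of an orbit of a parabolic group, rather than the classes $e(Q,I)$. Another approach to $A_d$ is in \cite{B}, and Thom series of function singularities are studied in \cite{FM}.

SSM classes of contact singularities were introduced by Ohmoto \cite{O}. For the first order classes $\Sigma^i$ the SSM and motivic classes are calculated in \cite{PP,FR2,FRW}. For contact classes with $\ell\ge0$ the interpolation method of \cite{R} gives the SSM class up to a degree bound, which is at most $6\ell+8$. For example, $A_2$ with $\ell=0$ is calculated there up to degree $8$, and its higher terms are stated to be unknown.

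\section{A symmetric residue}\label{sec:res}

Put $\Sym f=\sum_{\sigma\in S_\mu}f(z_{\sigma(1)},\dots,z_{\sigma(\mu)})$. We call a rational function {\em triangular} if it is a polynomial divided by $\prod_{i\le j<t}(z_t-z_i-z_j)$. For a point $w=(w_1,\dots,w_\mu)$ we write
\[\Res_wf=\Res_{z_\mu=w_\mu}\cdots\Res_{z_1=w_1}f,\]
where the residue in $z_1$ is taken first. The {\em symmetric residue} is
\[\SRES f=\sum_{0<w_1\le\dots\le w_\mu}\frac1{|S_w|}\Res_wf,\]
where $w$ runs over real points and $S_w\subset S_\mu$ is the stabilizer of $w$.

\begin{lemma}\label{sres}
Let $a_1,\dots,a_n$ be positive numbers, not necessarily distinct, and let $\Pi=\prod_{i,j}(z_i-a_j)$. For every triangular $\kappa$ we have
\[\RES\frac{\kappa}{\Pi}=\SRES\frac{\Sym\kappa}{\Pi}.\]
The points $w$ contributing to the right hand side lie in a finite set independent of $\kappa$.
\end{lemma}

\begin{proof}
Let $\omega$ be a point with positive coordinates, in any order. Call a small positive vector $\epsilon$ {\em adapted} to $\omega$ if
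\[\epsilon_t>\epsilon_i+\epsilon_j\qquad\text{whenever } i\le j<t\text{ and }\omega_t=\omega_i+\omega_j.\]
For such $\epsilon$ the torus $\{|z_i-\omega_i|=\epsilon_i\}$ avoids the poles of $\kappa/\Pi$. The adapted vectors form a convex set. Hence the integral of $(2\pi\sqrt{-1})^{-\mu}\kappa\,dz/\Pi$ over this torus does not depend on $\epsilon$. Denote it by $r(\omega)$. We calculate it with two choices of $\epsilon$.

The choice $\epsilon_1\ll\dots\ll\epsilon_\mu$ is adapted, so $r(\omega)=\Res_\omega\kappa/\Pi$. Now write $\RES\kappa/\Pi$ as an integral over large circles $|z_1|\ll\dots\ll|z_\mu|$, and apply the residue theorem in $z_1$, then in $z_2$, and so on. After taking residues at $\omega_1,\dots,\omega_{t-1}$, the only possible poles inside the circle of $z_t$ are the $a_j$ and the $\omega_i+\omega_j$ with $i\le j<t$. These are also the only poles whose position does not involve later variables. Therefore
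\[\RES\kappa/\Pi=\sum_\omega r(\omega),\]
and $r$ vanishes outside a finite set that depends only on the $a_j$ and $\mu$.

Next let $w$ be weakly increasing, $\sigma\in S_\mu$, and $\omega_i=w_{\sigma(i)}$. Choose $\epsilon$ with $\epsilon_i\ll\epsilon_t$ whenever $\sigma(i)<\sigma(t)$. This is adapted as well: by positivity $\omega_t=\omega_i+\omega_j$ implies $\omega_t>\omega_i,\omega_j$, hence $\sigma(t)>\sigma(i),\sigma(j)$. Renaming the variables, and using that $\Pi$ is symmetric, we get
\[r(\omega)=\Res_w\ \kappa(z_{\sigma(1)},\dots,z_{\sigma(\mu)})/\Pi.\]
As $\sigma$ runs over $S_\mu$, each rearrangement of $w$ occurs $|S_w|$ times. Summing over $\sigma$ and $w$ proves the lemma.
\end{proof}

For a homogeneous rational function $\kappa$, let $\langle\kappa\rangle$ be the series obtained by expanding $\kappa$ in $|z_1|\ll\dots\ll|z_\mu|$ and replacing $z^K$ by $d^K$. Its value at $d_i=c_{\ell+1+i}$ is $\RES\kappa\prod_iC(z_i)$. For $K\in\Z^\mu$ put
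\[\psi_K=\sum_{K'}\prod_{i=1}^\mu(z_i-1)^{-K'_i-1},\]
where $K'$ runs over the distinct rearrangements of $K$.

\begin{corollary}\label{coef}
Let $\kappa$ be a homogeneous rational function.
\begin{enumerate}
\item If $\langle\kappa\rangle=0$, then $\Sym\kappa=0$.
\item If $\kappa$ is triangular and $|K|=\deg\kappa$, then the coefficient of the monomial $d^K$ in $\langle\kappa\rangle$ is $\SRES(\psi_K\Sym\kappa)$. In particular $\Sym\kappa=0$ implies $\langle\kappa\rangle=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The assumption says that the termwise symmetrization of the expansion of $\kappa$ vanishes. Choose a symmetric polynomial $\Delta\ne0$ such that $\Delta\kappa$ is a polynomial. Multiplication by $\Delta$ commutes with expansion and with termwise symmetrization. Hence $\Delta\Sym\kappa=\Sym(\Delta\kappa)=0$.

(2) The coefficient is $\RES\kappa\sum_{K'}\prod_iz_i^{-K_i'-1}$. Replacing the sum by $\psi_K$ only adds terms of total degree less than $-\mu$, which have no residue. For large $n$ we have $\psi_K=\varphi/\prod_i(z_i-1)^n$ with a symmetric polynomial $\varphi$. Apply Lemma \ref{sres} to $\kappa\varphi$ with all $a_j=1$.
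\end{proof}

Triangularity cannot be dropped from (2). The function $\kappa=\frac{z_1}{z_2-2z_1}-\frac{z_2}{z_1-2z_2}$ is antisymmetric, but $\langle\kappa\rangle=\frac12d_0^2+\cdots$.

\section{The space of multiplications}\label{sec:alg}

Let $V=\C^\mu$ have basis $v_1,\dots,v_\mu$, with Chern roots $z_1,\dots,z_\mu$. The group $G=\GL(V)$ acts on the space $\Alg=\Hom(S^2V,V)$ of commutative multiplications. The weights $z_t-z_i-z_j$ of this action are all nonzero. Let $O_Q\subset\Alg$ be the orbit of the multiplications isomorphic to $Q$.

\begin{lemma}\label{chart}
We have $\ e(Q,\M_\mu^2)^{-1}\big|_{\alpha_i=-z_i}=[\overline{O_Q}]/e(\Alg)$.
\end{lemma}

\begin{proof}
Let $n=\mu$ and identify $V$ with $A^*$. The kernels of the linear maps $J\to V$ that are the identity on $A^*$ form a chart $\Hom(J^2,V)$ of the Grassmannian, centered at $\M_\mu^2$. Evaluating each monomial with a fixed ordering and bracketing defines a torus equivariant closed embedding $\Alg\to\Hom(J^2,V)$. It maps $O_Q$ onto the set of ideals in the chart with quotient $Q$. So it maps $\overline{O_Q}$ onto the part of $Y_Q$ in the chart, and the self-intersection formula gives the claim.
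\end{proof}

\subsection{Kazarian's tower}
Fix positive integers $\mu_1,\mu_2,\dots$ with sum $\mu$, and put $\mufac=\prod\mu_a!$. Give the first $\mu_1$ indices the {\em level} $\lambda(i)=1$, the next $\mu_2$ the level $2$, and so on. Let $V^{(a)}$ be the span of the $v_i$ with $\lambda(i)\ge a$, let $P\subset G$ be the stabilizer of this flag, and let
\[N=\{m\in\Alg:\ m(V,V^{(a)})\subset V^{(a+1)}\text{ for all }a\}.\]
We will use the following multisets of weights:
\begin{gather*}
\Groots=\{z_t-z_i: i\ne t\},\qquad \Proots=\{z_t-z_i: i\ne t,\ \lambda(i)\le\lambda(t)\},\\
N=\{z_t-z_i-z_j: i\le j,\ \lambda(j)<\lambda(t)\}.
\end{gather*}
Note that $1/e(N)$ is triangular. Consider the open set
\[\U=\{(m,\iota)\in N\times\Hom(A^*,V):\ \iota(A^*)+m(S^2V)=V\}.\]
The next lemma is a version of the main construction of \cite{K}. We include the proof.

\begin{lemma}\label{tower}
The set $\U$ is a principal $P$-bundle over a smooth projective, possibly empty, variety $M$. For a characteristic class $f(z)$ of this bundle
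\[\int_Mf=\frac1{\mufac}\RES\ f(z)\,\frac{e(\Proots)}{e(N)\prod_{i,j}(z_i+\alpha_j)}.\]
The same holds for $\int_M\tau(TM)f$, with every linear factor $x$ of the fraction replaced by $h(x)$.
\end{lemma}

\begin{proof}
Start with a point $M_0$ and $V_0=0$. Suppose that $M_{a-1}$ carries a bundle $V_{a-1}$ and a surjection $A^*\oplus S^2V_{a-1}\to V_{a-1}$, with kernel $E_a$. Let $M_a=\gr^{\mu_a}(E_a)$, and let $V_a$ be the quotient of $A^*\oplus S^2V_{a-1}$ by the tautological subbundle of $E_a$. Then $V_a$ surjects onto $V_{a-1}$, and we continue with the composition $A^*\oplus S^2V_a\to A^*\oplus S^2V_{a-1}\to V_a$. Let $M$ be the last space.

The condition $m\in N$ says precisely that $m$ modulo $V^{(a+1)}$ factors through $S^2(V/V^{(a)})$ for all $a$. So $\U$ is the bundle of compatible isomorphisms $V_a\cong V/V^{(a+1)}$ over $M$. Now apply (\ref{gysin}) at each step, starting from the top, with $E_a=A^*+S^2V_{a-1}-V_{a-1}$.
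\end{proof}

The bundle on $M$ associated with $V$ will also be called $V$. If $(m,\iota)\in\U$ and $(V,m)$ is a nilpotent algebra, then $\iota(A^*)$ generates it. In this case $\iota$ extends to a surjective homomorphism $J\to V$.

\subsection{Forgetting the flag}
Let $L$ be a point or a Grassmannian $\gr^\nu(S^2V)$. Let $X\subset\Alg\times L$ be a $G$-invariant constructible set. Assume that all its multiplications are nilpotent algebras $Q$ with the Hilbert function $\dim Q^a/Q^{a+1}=\mu_a$. Let $X^P\subset N\times L$ be the part of $X$ where $Q^a=V^{(a)}$ for all $a$. For a fixed point $\Gamma\in L$ we abbreviate $\eps_{(0,\Gamma)}$ to $\eps_\Gamma$.

\begin{lemma}\label{forget}
We have $\displaystyle h(\Groots)\,\eps_\Gamma(X)=\frac1{\mufac}\sum_{\sigma\in S_\mu}\sigma\Big(h(\Proots)\,\eps_{\sigma^{-1}\Gamma}(X^P)\Big)$.
\end{lemma}

\begin{proof}
The map $G\times_P(N\times L)\to\Alg\times L$ is proper. It maps $G\times_PX^P$ bijectively onto $X$, because a multiplication determines its flag of powers. The fixed points over $(0,\Gamma)$ are $[\sigma,0,\sigma^{-1}\Gamma]$, and each is listed $\mufac$ times as $\sigma$ runs over $S_\mu$. By (S5) the class of $G\times_PX^P$ restricts to $\Seg(X^P)$ on the fiber $N\times L$. Hence the local contribution at such a point is $\sigma\big(\eps_{\sigma^{-1}\Gamma}(X^P)\,h(\Proots)/h(\Groots)\big)$. Now use (\ref{push}).
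\end{proof}

\section{Localization at one point}\label{sec:main}

For a nilpotent algebra $Q$ of dimension $\mu$ define
\[F_Q(z_1,\dots,z_\mu)=\frac{\prod_{i\ne j}(z_i-z_j)}{e(Q,\M_\mu^2)|_{\alpha_i=-z_i}}.\]
By Lemma \ref{chart} this is a symmetric rational function of degree $\dim\Aut Q-\mu$.

\begin{theorem}[One-point Formula]\label{main}
Let $Q$ be any nilpotent algebra of dimension $\mu$.
\begin{enumerate}
\item For all $n,p$ and all negative real values of the $\alpha_j$,
\[\Tp_Q(n,p)=\SRES\ F_Q\prod_{i=1}^\mu C(z_i).\]
\item The Thom series is
\[\ts_Q=\sum_{\substack{K_1\ge\dots\ge K_\mu\\ |K|=\deg F_Q}}\SRES(\psi_KF_Q)\ d^K.\]
\item Let $I\subset J$ be a monomial ideal of codimension $\mu$. Let the $\alpha_j$ be negative and linearly independent over $\Q$, and let $w_1<\dots<w_\mu$ be the elements of $W_I$. Then
\[\frac1{e(Q,I)}=\Res_{z_\mu=w_\mu}\cdots\Res_{z_1=w_1}\ \frac{F_Q}{\prod_{i,j}(z_i+\alpha_j)}.\]
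\end{enumerate}
\end{theorem}

The values of $\alpha$ allowed in (1) and (3) are Zariski dense, so these formulas determine the left hand sides as rational functions.

\begin{proof}
Use the flag given by the Hilbert function of $Q$. Then $O_Q^P$ is a single $P$-orbit, and
\[\kappa_Q=\frac{e(\Proots)}{\mufac}\cdot\frac{[\overline{O_Q^P}\subset N]}{e(N)}\]
is triangular. Take the lowest degree terms in Lemma \ref{forget}, with $L$ a point and $X=O_Q$. By (S4) and Lemma \ref{chart} we get
\begin{equation}\label{symk}
\Sym\kappa_Q=F_Q.
\end{equation}

Let $Y'\subset M$ be the locus where $m\in\overline{O_Q^P}$. Its class is $[\overline{O_Q^P}\subset N]$, since $\U\to N$ is smooth. The kernel of $J\to V$ defines a morphism $Y'\to Y_Q$, which pulls the universal quotient back to $V$. The points with $m\in O_Q^P$ are the surjections $J\to Q$ modulo $\Aut Q$, that is, the ideals with quotient $Q$. Hence $Y'\to Y_Q$ is birational, or both varieties are empty. For a symmetric polynomial $\varphi$ and negative $\alpha_j$, formula (\ref{FR}), Lemma \ref{tower}, Lemma \ref{sres} and (\ref{symk}) now give
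\begin{equation}\label{all}
\sum_I\frac{\varphi(W_I)}{e(Q,I)}=\RES\frac{\kappa_Q\,\varphi}{\prod_{i,j}(z_i+\alpha_j)}=\SRES\frac{F_Q\,\varphi}{\prod_{i,j}(z_i+\alpha_j)}.
\end{equation}

The choice $\varphi=\prod(z_i+\beta_j)$ proves (1). For this choice the first equality in (\ref{all}) is Kazarian's formula $\ts_Q=\langle\kappa_Q\rangle$. So (2) follows from Corollary \ref{coef}(2) and (\ref{symk}).

For (3), observe that the numerical set $W_I$ has $\mu$ distinct elements and determines $I$. The right hand side of (\ref{all}) is a sum over a finite set of points $w$ independent of $\varphi$. The denominator is a product of linear factors, so the term of $w$ vanishes if $\varphi$ vanishes at $w$ to a sufficiently high order. Symmetric polynomials separate $S_\mu$-orbits. Hence we can choose $\varphi$ equal to $1$ to high order at $W_I$, and equal to $0$ to high order at all other points occurring on either side of (\ref{all}). This gives (3).
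\end{proof}

\begin{example}
By \cite[\S8.2]{FR} we have $e(A_2,\M_2^2)=\frac13(\alpha_1-2\alpha_2)(\alpha_2-2\alpha_1)$. Hence
\[F_{A_2}=\frac{-3(z_1-z_2)^2}{(z_1-2z_2)(z_2-2z_1)},\qquad \Res_{z_2=2z_1}F_{A_2}=z_1.\]
In (2) only $w=(1,2)$ contributes. For $K=(0,0)$ it gives $1$. For $K=(i,-i)$ with $i\ge1$ it gives the coefficient of $(z_1-1)^i$ in $z_1(2z_1-1)^{i-1}$. We recover Ronga's series $d_0^2+\sum_{i\ge1}2^{i-1}d_id_{-i}$ \cite{Ro}.
\end{example}

\subsection{Generating functions}

\begin{theorem}\label{conj}
Let $\kappa$ be a rational function, homogeneous of degree $\deg F_Q$. If $\langle\kappa\rangle=\ts_Q$, then $\Sym\kappa=F_Q$. If $\kappa$ is triangular, the converse holds too.
\end{theorem}

\begin{proof}
Apply Corollary \ref{coef} to $\kappa-\kappa_Q$.
\end{proof}

In \cite[\S11]{FR} generating functions $k_Q$ are considered up to sign, and they are defined by $\langle k_Q\dis_\mu\rangle=\pm\ts_Q$, where $\dis_\mu=\prod_{i<j}(z_i-z_j)$. We have $\Sym(k_Q\dis_\mu)=\dis_\mu\ASym(k_Q)$, where $\ASym$ is the signed sum over $S_\mu$. So the first statement of Theorem \ref{conj} reads
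\[\ASym(k_Q)=\pm\frac{\dis_\mu}{e(Q,\M_\mu^2)|_{\alpha_i=z_i}}.\]
This is \cite[Conj.~11.2]{FR}. In \cite{FR} this equation is proposed as a way of guessing $k_Q$. The converse shows that every homogeneous triangular solution is correct.

\section{Localization for motivic classes}\label{sec:mot}

The fundamental class does not distinguish the condition $I_g\subset I$ from $I_g=I$. The motivic class does. By Nakayama's lemma, $I_g=I$ means that the components of $g$ lie in $I$ and span $I/JI$. We first calculate the class of a spanning condition. Then we describe $I/JI$ in a way that does not involve $n$.

\subsection{Surjective linear maps}
For a virtual bundle $\zeta$ put
\begin{equation}\label{Z}
Z(\zeta)=\sum_{r\ge0}\frac{(-1)^rq^{\binom r2}}{r!}\RES_{u_1,\dots,u_r}\ \prod_{i\ne j}h(u_i-u_j)\prod_{i=1}^rh(u_i-\zeta).
\end{equation}
The $r$th term is a power series in the Chern roots of $\zeta$, of order at least $r(r+\operatorname{rk}\zeta)$. So the sum is finite in each degree.

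\begin{lemma}[cf.\ \cite{PP,FRW}]\label{surj}
Let $E,E'$ be equivariant vector bundles on a smooth variety. The set of surjections in the total space of $\Hom(E,E')$ has class $\Seg=Z(E-E')$.
\end{lemma}

\begin{proof}
Let $Y_r$ consist of a map $E\to E'$ and a rank $r$ quotient $U$ of $E'$ in which its image vanishes. Over $\gr^r(E')$ this is a subbundle of $\Hom(E,E')$ with quotient $\Hom(E,U)$. By (S3) and (\ref{gysin}), the $r$th term of $Z(E-E')$ is $(-1)^rq^{\binom r2}\Seg(Y_r\to\Hom(E,E'))$. Over the locus where the cokernel has dimension $\delta$, the space $Y_r$ is the Grassmann bundle of the cokernel. Now use (S1) and the identity
\[\sum_r(-1)^rq^{\binom r2}\binom\delta r_q=\prod_{i=0}^{\delta-1}(1-q^i),\]
whose right hand side is $1$ for $\delta=0$ and $0$ otherwise.
\end{proof}

\subsection{The space of relations}
Denote the product in a symmetric square by $a\circ b$. For a nilpotent algebra $Q$ define
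\[R(Q)=S^2Q\,\big/\,\big(\operatorname{span}\{(ab)\circ c-a\circ(bc)\}+Q\circ Q^k\big).\]
The multiplication of $Q$ factors through $R(Q)$.

\begin{lemma}\label{rel}
For every ideal $I\subset J$, multiplication in $J$ induces an isomorphism $R(J/I)\cong J^2/JI$.
\end{lemma}

\begin{proof}
First let $I=0$. Let $f,f'$ be monomials in $J$, and let $x$ be any variable dividing the polynomial $ff'$. The relations give $f\circ f'=x\circ(ff'/x)$ in $R(J)$. Hence $f\circ f'$ depends only on $ff'$, and it vanishes if $\deg ff'>k$. Thus $R(J)\cong J^2$. In general, $R(J/I)$ is the quotient of $R(J)$ by the image of $J\circ I$, and this image corresponds to $JI$.
\end{proof}

A {\em pair} is a point $(m,R)$ of $\Alg\times\coprod_\nu\gr^\nu(S^2V)$ such that $(V,m)$ is a nilpotent algebra, the quotient map $S^2V\to R$ factors through $R(V,m)$, and $m$ factors through $R$. These are closed conditions. The torus fixed points of the Grassmannians are indexed by the sets $\Gamma\subset\{ij:1\le i\le j\le\mu\}$, and the corresponding quotient has weights $R_\Gamma=\{z_i+z_j:ij\in\Gamma\}$. From now on we put
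\[\xi=B^*-A^*,\qquad Z_\Gamma=Z(\xi+V-R_\Gamma),\qquad \Omega=\frac{h(\Proots)}{\mufac}\prod_{i=1}^\mu h(z_i-\xi).\]
Here $h(z-\xi)=\prod_jh(z+\beta_j)/\prod_jh(z+\alpha_j)$. For $y=-1$ this is $C(z)/C(1+z)$.

By Lemma \ref{rel}, an ideal $I\subset J$ of codimension $\mu$ and a subspace $I'$ with $JI\subset I'\subset I\cap J^2$ define a pair $(J/I,\,J^2/I')$, up to the action of $G$. For a $G$-invariant constructible set $X$ of pairs, define the correspondence
\[\mathcal C(X)=\{(I,I',g):\ (J/I,\,J^2/I')\in X,\ \ I_g+I'=I\}\ \longrightarrow\ J\otimes B.\]

\begin{proposition}\label{corr}
If the Hilbert function is constant on $X$, then
\[\Seg(\mathcal C(X)\to J\otimes B)=\RES\ \Omega\sum_\Gamma\eps_\Gamma(X^P)Z_\Gamma.\]
Moreover $h(N)\sum_\Gamma\eps_\Gamma(X^P)Z_\Gamma$ is a power series.
\end{proposition}

\begin{proof}
By additivity we may assume that $\nu=\dim R$ is constant. Let $L=\gr^\nu(S^2V)$ and $M'=(\U\times L)/P$. This is a Grassmann bundle over $M$, with universal quotient $R$. Let $\Sigma\subset M'$ be the closed set where $(m,R)$ is a pair. On $\Sigma$ the surjective homomorphism $J\to V$ factors, by Lemma \ref{rel}, into two surjections of vector bundles
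\[J=A^*\oplus J^2\longrightarrow A^*\oplus R\longrightarrow V.\]
Let $\I'$ be the kernel of the first map and $\I$ the kernel of the composition. Then $J\I\subset\I'\subset\I\cap J^2$, and $B^*-\I/\I'=\xi+V-R$.

For a $T$-equivariant morphism $Y\to\Sigma$, let $\mathcal C_Y$ be the open subset of the bundle $\I\otimes B$ over $Y$ where the induced map $B^*\to\I/\I'$ is onto. We claim that
\begin{equation}\label{CY}
\Seg(\mathcal C_Y\to J\otimes B)=\int_{M'}\tau(TM')\,\Seg(Y\to M')\,h(V\otimes B)\,Z(\xi+V-R).
\end{equation}
Both sides are additive in $Y$. By equivariant completion, equivariant resolution and induction on $\dim Y$, we may therefore assume that $Y$ is smooth and projective. The map $\I\otimes B\to\Hom(B^*,\I/\I')$ is smooth. So by (S2) and Lemma \ref{surj} the class of $\mathcal C_Y$ in $\I\otimes B$ is $Z(\xi+V-R)$. The subbundle $\I\otimes B\subset Y\times(J\otimes B)$ has normal bundle $V\otimes B$. By (S3) the left hand side of (\ref{CY}) is thus
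\[\int_Y\tau(TY)\,h(V\otimes B)\,Z(\xi+V-R).\]
By (S3) for $Y\to M'$ and the projection formula, this equals the right hand side.

Now let $Y\subset\Sigma$ be the set where $(m,R)\in X^P$. On $Y$ the flag is the flag of powers, so the points of $Y$ correspond bijectively to the $(I,I')$ with $(J/I,J^2/I')\in X$. Since $JI\subset I'$, the components of a jet $g\in I\otimes B$ span $I/I'$ if and only if $I_g+I'=I$. Hence $\mathcal C_Y\to\mathcal C(X)$ is bijective.

By (S5) the class $\Seg(Y\to M')$ is induced by the $P$-equivariant class $\Seg(X^P\subset N\times L)$. Therefore the integral along the fibers of $M'\to M$ in (\ref{CY}) can be calculated equivariantly on $L$. By localization
\[\int_L\tau(TL)\,\Seg(X^P)\,Z(\xi+V-R)=h(N)\sum_\Gamma\eps_\Gamma(X^P)Z_\Gamma,\]
and the left hand side is a power series. It remains to integrate its product with $\tau(TM)h(V\otimes B)$ over $M$. Lemma \ref{tower} gives the stated formula.
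\end{proof}

\subsection{The formula}
Let $\X\subset\Alg$ be a $G$-invariant constructible set of nilpotent algebras, for example $\X=O_Q$. Let $\eta_\X(n,p)$ be the set of jets whose algebra is isomorphic to a member of $\X$. Every contact invariant constructible subset of $J\otimes B$ is a finite disjoint union of such sets, one for each $\mu$. Consider the set of pairs
\[\widehat\X=\{(m,R(V,m)):m\in\X\}.\]
Its finitely many local contributions $\eps_\Gamma(\widehat\X)$ do not depend on $n$ or $p$. They are taken at the points over $0\in\Alg$, which is the ideal $\M_\mu^2$ in the chart of Lemma \ref{chart}.

\begin{theorem}[Motivic One-point Formula]\label{motivic}
For all $n,p$, in each degree and for negative real $\alpha_j$, we have
\begin{equation}\label{mot1}
\Seg\big(\eta_\X(n,p)\big)=\SRES\ \prod_{i\ne j}h(z_i-z_j)\prod_{i=1}^\mu h(z_i-\xi)\sum_\Gamma\eps_\Gamma(\widehat\X)\,Z_\Gamma.
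\end{equation}
If the Hilbert function is constant on $\X$, then also
\begin{equation}\label{mot2}
\Seg\big(\eta_\X(n,p)\big)=\RES\ \Omega\sum_\Gamma\eps_\Gamma(\widehat\X^P)\,Z_\Gamma.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{rel} we have $I'=JI$ at every point of $\mathcal C(\widehat\X)$. By Nakayama's lemma, $I_g+JI=I$ is equivalent to $I_g=I$. Hence $\mathcal C(\widehat\X)$ maps bijectively onto $\eta_\X(n,p)$, and Proposition \ref{corr} gives (\ref{mot2}).

Both sides of (\ref{mot1}) are additive in $\X$, so there too we may assume that the Hilbert function is constant. By the last statement of Proposition \ref{corr}, each homogeneous component of the integrand in (\ref{mot2}) is a triangular function divided by $\prod(z_i+\alpha_j)$. Since $\sigma Z_\Gamma=Z_{\sigma\Gamma}$, Lemma \ref{forget} shows that $\Sym$ takes the integrand of (\ref{mot2}) to the integrand of (\ref{mot1}). Now apply Lemma \ref{sres}.
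\end{proof}

Suppose that $\X=O_Q$ and that $\eta_Q(n,p)$ is not empty. Then $p\ge\dim I/JI$, so $\xi+V-R_\Gamma$ has nonnegative rank for all $\Gamma$ that occur, and $Z_\Gamma=1+$ terms of higher degree. Moreover $\sum_\Gamma\eps_\Gamma(\widehat\X)=\eps_0(O_Q)$ by (\ref{push}). Hence the lowest degree part of (\ref{mot1}) is Theorem \ref{main}(1).

When $p$ is so small that $\eta_Q(n,p)$ is empty, the formula of \cite{FR} can still be nonzero, see \cite[\S12]{FR}. Formula (\ref{mot1}) is valid in these dimensions as well, and gives $0$.

\section{Further calculations}\label{sec:calc}

\subsection{The singularities $A_2$ and $A_3$}
Let a torus act on $\C$ with weight $x$. The local contribution of $\C$ at $0$ is $1/h(x)$, and that of $\C^*$ is $\theta(x)=1/h(x)-1$. By inclusion-exclusion these contributions multiply for products of such sets. For $y=-1$ we have $\theta(x)=1/x$.

\begin{theorem}
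Let $k\ge4$. For all $n,p$ the motivic Segre classes of $A_2$ and $A_3$ are
\begin{align*}
\Seg(\eta_{A_2})&=\RES\ \Omega\ \theta(z_2-2z_1)\,Z_{\{11,12\}},\\
\Seg(\eta_{A_3})&=\RES\ \frac{\Omega}{h(z_3-2z_1)}\Big(\theta(z_2-2z_1)\,\theta(z_1+z_3-2z_2)\,Z_{\{11,12,13\}}\\
&\hspace{35mm}+\theta(z_3-z_1-z_2)\,\theta(2z_2-z_1-z_3)\,Z_{\{11,12,22\}}\Big),
\end{align*}
where $\Omega=\prod_{i<t}h(z_t-z_i)\prod_ih(z_i-\xi)$, in two and three variables respectively.
\end{theorem}

\begin{proof}
We use (\ref{mot2}). The set $O_{A_2}^P$ is given by $v_1^2=av_2$ with $a\ne0$, the other products being zero. The space $R$ is the quotient of $S^2V$ by $v_2\circ v_2$, independently of $a$. The coordinate $a$ has weight $z_2-2z_1$, and the first formula follows.

The set $O_{A_3}^P$ is given by $v_1^2=av_2+cv_3$ and $v_1v_2=bv_3$ with $ab\ne0$, the other products being zero. The weights of $a,b,c$ are $z_2-2z_1$, $z_3-z_1-z_2$ and $z_3-2z_1$. The space $R$ is defined by
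\[v_2\circ v_3=v_3\circ v_3=0,\qquad a\,v_2\circ v_2=b\,v_1\circ v_3.\]
So the closure of $\widehat\X^P$ is the product of the $c$-line and the blow-up of the $(a,b)$-plane at the origin. In both charts $(a,b/a,c)$ and $(b,a/b,c)$ the set $\widehat\X^P$ is $(\C^*)^2\times\C$. The origins of the two charts are the fixed points $\{11,12,13\}$ and $\{11,12,22\}$. This gives the second formula.
\end{proof}

\begin{example}
Consider $A_2$ with $y=-1$ and $\ell=0$. The terms $r=0$ and $r=1$ of (\ref{Z}) contribute, respectively,
\begin{align*}
(c_1^2+c_2)&-(2c_1^3+3c_1c_2+c_3)+(3c_1^4+6c_1^2c_2+7c_1c_3-3c_2^2+c_4)+\cdots,\\
&-(c_1^3+3c_1c_2+2c_3)+(3c_1^4+12c_1^2c_2+13c_1c_3+2c_2^2+6c_4)+\cdots.
\end{align*}
The other terms have order at least $6$. The sum agrees with the initial terms found by interpolation in \cite[\S4]{R}.
\end{example}

\subsection{Second order Thom-Boardman singularities}
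Let $k=2$. The algebra of a jet $g$ has the form $V_1\oplus S^2V_1/U$, where $V_1=Q_g/Q_g^2$ is dual to the kernel of the differential, and $U$ is spanned by the components of the second intrinsic derivative. Let $V'\subset V_1$ be the smallest subspace with $U\subset S^2V'$. Then $g\in\Sigma^{i,j}$ means that $\dim V_1=i$ and $\dim V_1/V'=j$. The Thom polynomials of these classes go back to Ronga \cite{Ro}. We now give their motivic classes.

For $0\le\delta\le i$ take $\mu_1=i$ and $\mu_2=i\delta-\binom\delta2$, omitting the second level if $\delta=0$. Thus $V^{(2)}$ has the weights $z_{i+1},\dots,z_\mu$. For $H\subset\{1,\dots,i\}$ let $\overline H$ be its complement, and let
\[R_H=\{z_a+z_b:\ 1\le a\le b\le i,\ a\in H\text{ or }b\in H\}.\]
Define
\[\Theta_{i,\delta}=\RES\ \Omega\sum_{|H|=\delta}\frac{Z(R_H-V^{(2)})\ Z(\xi+V-R_H)}{\prod_{a\in H,\,b\in\overline H}h(z_a-z_b)\ \prod_{t>i}h(z_t-R_H)}.\]

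\begin{theorem}
For all $0\le j\le i$ and all $n,p$, including $p<n$, we have
\[\Seg\big(\Sigma^{i,j}(n,p)\big)=\sum_{\delta=j}^i(-1)^{\delta-j}q^{\binom{\delta-j}2}\binom\delta j_q\Theta_{i,\delta}.\]
\end{theorem}

\begin{proof}
Let $X_\delta$ be the set of pairs $(Q,Q^2)$, where $Q\cong V_1\oplus S^2V_1/S^2V''$ with $\dim V_1=i$ and $V''\subset V_1$ of codimension $\delta$. We calculate the class of $\mathcal C(X_\delta)$ in two ways.

On $\mathcal C(X_\delta)$ we have $I'=I\cap J^2$. So $I_g+I'=I$ means that $I_g\subset I$ and $\dim Q_g/Q_g^2=i$. For $g\in\Sigma^{i,j}$ the possible ideals $I$ correspond to the subspaces $V''\supset V'$ of codimension $\delta$ in $V_1$. By (S1),
\[\Seg(\mathcal C(X_\delta)\to J\otimes B)=\sum_{j=\delta}^i\binom j\delta_q\Seg(\Sigma^{i,j}).\]

On the other hand, a point of $X_\delta^P$ consists of a subspace $V''$ of $V_1=V/V^{(2)}$ and an isomorphism from $R=S^2V_1/S^2V''$ to $V^{(2)}$. So $X_\delta^P$ is the set of surjections in the bundle $\Hom(R,V^{(2)})$ over $\gr^\delta(V_1)$, and the total space of this bundle maps properly to $N\times L$. Its fixed points are indexed by the sets $H$ with $|H|=\delta$. At such a point $R=R_H$, and the tangent weights are the arguments of $h$ in the denominator of $\Theta_{i,\delta}$. Lemma \ref{surj}, formula (\ref{push}) and Proposition \ref{corr} give $\Seg(\mathcal C(X_\delta)\to J\otimes B)=\Theta_{i,\delta}$.

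The theorem follows by $q$-binomial inversion.
\end{proof}

\section{Final remarks}

Theorem \ref{main} reduces a Thom series to one Euler class, but it does not calculate that class. We have no closed formula for $e(Q,\M_\mu^2)$ in general, and in particular we do not obtain the Thom series of $A_d$ for $d\ge7$.

The remaining fixed point does have an advantage over a general one. By Lemma \ref{chart} its Euler class belongs to the cone $\overline{O_Q}$, whose weights lie in an open half space. Rossmann's integral formula for equivariant multiplicities \cite{Rs} then expresses it as a convergent Gaussian integral over the orbit $O_Q$ itself, with no reference to the degenerations of $Q$. It would be interesting to find infinite families of algebras for which this integral can be evaluated.

\end{document}
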